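\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Node-balancing: exact levels and an $O(nm)$ algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
The vertices of a graph carry integer weights, and a step adds $1$ to both
ends of an edge. The goal is to bring all weights to a common level.
Eisenbrand, Moran, Pinchasi and Skutella characterized the graphs in which
this is always possible, and used parametric search to find a shortest
sequence of steps in strongly polynomial time.

We strengthen both results. We refine the characterization to an exact
formula for the level that is needed in the worst case. We also give a
deterministic strongly polynomial algorithm that finds an optimal solution
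with $O(nm)$ operations. This matches the best known strongly polynomial
bound for testing a single, prescribed level. For bipartite graphs we obtain
in addition the bound $n^{\omega+o(1)}$, where $\omega$ is the exponent of
matrix multiplication.
\end{abstract}

\section{Introduction}

Seven plates stand around a table. Three of them, no two adjacent, are empty,
and each of the others holds one coin. A move puts a coin on each of two
adjacent plates. The piles can be made equal, but how high must they grow?
The four occupied plates start with a lead of four coins over the empty ones,
and no move reduces this lead. At the end the lead equals the common height,
so this height is at least four.

We study this question for an arbitrary simple graph $G=(V,E)$, and write
$n=|V|$ and $m=|V|+|E|$. Let $w:V\to\N_0$ be an assignment of weights. A
\emph{step} adds $1$ to the weights of both ends of an edge. A \emph{level}
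$\beta$ is \emph{attainable} if some sequence of steps makes every weight
equal to $\beta$, and $w$ is \emph{equatable} if some level is attainable.
Let $\beta(w)$ be the least attainable level, or $\infty$ if there is none.
Reaching $\beta$ takes $(n\beta-w(V))/2$ steps, so the least level also gives
the fewest steps.

Eisenbrand, Moran, Pinchasi and Skutella~\cite{EMPS} proved that every
assignment is equatable if and only if $G$ is connected, $n$ is odd, and
deleting a nonempty set $U$ always leaves fewer than $|U|$ isolated vertices.
They also showed that $\beta(w)\le n\max_v w(v)$ for equatable $w$, and that
$\beta(w)$ can be computed in strongly polynomial time.

\medskip\noindent
We prove three \emph{main results}.
\begin{enumerate}[i)]
\item For every graph and every $W\ge1$ we determine the maximum of
$\beta(w)$ over all assignments with weights at most $W$. The
characterization in~\cite{EMPS} says when this maximum is finite. It is then
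at most $(n+1)W/2$, with equality for odd cycles. (Theorem~\ref{thm:level})
\item With $O(nm)$ operations one can decide whether $w$ is equatable and, if
it is, find a smallest equating multiset of edges. (Theorem~\ref{thm:alg})
\item For bipartite graphs, $n^{\omega+o(1)}$ operations also suffice, where
$\omega<2.372$. (Theorem~\ref{thm:bip})
\end{enumerate}
Both algorithms rest on a result for non-monotone parametric flows
(Theorem~\ref{thm:param}).

\subsubsection*{Related work}

For $b\in\N_0^V$, a \emph{$b$-matching} is a vector $x\in\N_0^E$ whose
degrees $\deg_x(v)=\sum_{e\ni v}x_e$ are at most $b(v)$. Its
\emph{deficiency} is $b(V)-2x(E)$, and it is \emph{perfect} if the deficiency
is zero. As observed in~\cite{EMPS}, the level $\beta$ is attainable exactly
when there is a perfect $b_\beta$-matching, where $b_\beta(v)=\beta-w(v)$.
Result~i) is a short deduction from Tutte's theory of
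$b$-matchings~\cite{Tutte}. It treats parities in the manner of Niessen's
theorem on graphs having all $(g,f)$-factors~\cite{Niessen}.

One level can be tested by rounding a maximum flow and making $O(n)$
augmentations, an approach due to Anstee~\cite{Anstee}. With the flow
algorithms of~\cite{KRT,Orlin13} this takes $O(nm)$ operations. For bipartite
graphs, Dadush, Orlin, Sidford and V\'egh~\cite{DOSV} obtained
$n^{\omega+o(1)}$. Results ii) and iii) optimize over all levels within these
same bounds. The recent fast algorithms for general
matching~\cite{LLZ,OpenAI} concern unit capacities and do not give bounds
independent of the weights.

The algorithm in~\cite{EMPS} uses Megiddo's parametric search~\cite{Megiddo},
which solves a $b$-matching problem for each comparison of a $b$-matching
algorithm. No exponent is stated there; even with $O(nm)$ routines in both
roles the bound would be $O(n^2m^2)$. The discrete Newton
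method~\cite{GGJ,Radzik} needs $O(n)$ iterations here, since the slopes are
integers of absolute value at most $n$, and so gives $O(n^2m)$. The
parametric flow algorithm of Gallo, Grigoriadis and Tarjan~\cite{GGT} does
not apply, because the capacities at the source and at the sink both grow
with $\beta$.

We contract arcs that carry a large flow, following Tardos~\cite{Tardos} and
Orlin~\cite{Orlin93}, and we pass to the reachability graph of a few nodes,
following~\cite{DOSV,Orlin13}. Dadush, Natura and V\'egh~\cite{DNV} give a
general method for turning approximate solvers into exact ones. However, a
scheme that guarantees one contraction per approximate solution may need
$\Omega(n)$ flows on the whole network, at a cost of $m^{1+o(1)}$ each. Our
main new ingredient is Lemma~\ref{lem:start}, which prepares a whole batch of
contractions while the optimal parameter is still unknown. The second is
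Lemma~\ref{lem:scan}, which shares $O(n)$ augmentations among all levels that
are tested.

\section{The worst-case level of a graph}

How high may one have to go if all initial weights are at most $W$? Let
$L(G,W)$ be the maximum of $\beta(w)$ over all $w:V\to\{0,\dots,W\}$. For
$U\subseteq V$, let $I(U)$ be the set of isolated vertices of $G-U$, let
$c(U)$ be the number of its other components, and put $s(U)=|U|-|I(U)|$.

\begin{theorem}\label{thm:level}
Let $n\ge2$ and let $W\ge1$ be an integer. If $G$ is connected, $n$ is odd
and $s(U)\ge1$ for all nonempty $U\subseteq V$, then
\begin{equation}\label{eq:level}
L(G,W)\;=\;1+\max_{\emptyset\ne U\subseteq V}
\left\lceil\frac{W|U|+c(U)-1}{s(U)}\right\rceil\;\le\;\frac{n+1}{2}\,W ,
\end{equation}
with equality throughout for odd cycles. Otherwise $L(G,W)=\infty$.
\end{theorem}

We need the deficiency form of Tutte's theorem. For an integer
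$\beta\ge\max_v w(v)$, let $\df(\beta)$ be the least deficiency of a
$b_\beta$-matching. For any integer $\beta$, let $o_\beta(U)$ count the
components $C$ of $G-U$ with $|C|\ge2$ and $b_\beta(C)$ odd, and put
\[
\varphi_U(\beta)=w(U)-w(I(U))+o_\beta(U)-\beta\,s(U).
\]

\begin{theorem}[{\cite{Tutte}; see \cite[Chapter~31]{Schrijver}}]
\label{thm:tutte}
For every integer $\beta\ge\max_v w(v)$ we have
$\df(\beta)=\max_{U\subseteq V}\varphi_U(\beta)$.
\end{theorem}

The number $o_\beta(U)$ depends only on the parity of $\beta$. Hence, on each
parity class, $\varphi_U$ is affine and $\df$ is convex.

\begin{proof}[of Theorem~\ref{thm:level}]
Assume the three conditions, and let $\lambda$ be the maximum
in~\eqref{eq:level}. A one-element set $U$ shows that $\lambda\ge W$. Given
$w$, choose $\beta\in\{\lambda,\lambda+1\}$ with $\beta\equiv w(V)\pmod 2$.
Then $b_\beta(V)$ is even, so $\df(\beta)$ is even and
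$\varphi_\emptyset(\beta)=0$. For $U\neq\emptyset$ we have
$\varphi_U(\beta)\le W|U|+c(U)-\lambda s(U)\le1$. Thus $\df(\beta)=0$, and
$L(G,W)\le\lambda+1$.

For the reverse inequality, let $U$ attain the maximum and put
$\beta=\lambda-1$, so that $\beta s(U)\le W|U|+c(U)-2$. Set $w=W$ on $U$ and
$w=0$ on $I(U)$. On each remaining component $C$ of $G-U$, choose weights in
$\{0,1\}$ that make $b_\beta(C)$ odd. Then $\varphi_U(\beta)\ge2$. If
necessary, lower one weight in $U$ by $1$ to achieve
$w(V)\equiv\beta\pmod2$. We still have $\varphi_U(\beta)\ge1$, and so
$\varphi_U(\beta')\ge1$ for all $\beta'\le\beta$ of the same parity. As $n$
is odd, every attainable level has this parity. Hence
$\beta(w)\ge\beta+2=\lambda+1$.

Put $k=(n+1)/2\ge2$. From $|U|+|I(U)|+2c(U)\le n$ we get
$|U|+c(U)\le k+s(U)-1$. Therefore
\[
W|U|+c(U)-1\le (kW-1)+(s(U)-1)W\le s(U)(kW-1),
\]
which gives $\lambda+1\le kW$. An odd cycle satisfies the three conditions,
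and the complement $U$ of a largest stable set has $|U|=k$ and $s(U)=1$. So
the bound is attained.

Finally, suppose that one of the conditions fails. If $s(U)\le0$ for a
nonempty $U$, the indicator function of $U$ has $\varphi_U(\beta)>0$ for all
$\beta\ge0$. Otherwise $G$ has a component of even order or two components of
odd order. Steps preserve the parity of the weight of each component, so a
single unit of weight in such a component is not equatable. \qed
\end{proof}

\section{An $O(nm)$ algorithm to equate the weights}

We now turn to computing $\beta(w)$. An \emph{operation} is an arithmetic
operation, a comparison, or rounding to an integer (which is already needed
to read the parity of a weight). All our algorithms are deterministic and use
only numbers whose length is polynomial in the input length. A multiset of
edges is given by its multiplicities.

\begin{theorem}\label{thm:alg}
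For any graph $G$ and any $w:V\to\N_0$, one can decide with $O(nm)$
operations whether $w$ is equatable and, if so, compute $\beta(w)$ and a
smallest equating multiset of edges.
\end{theorem}

We use the following known results. In each, $n$ counts the nodes and $m$
counts nodes plus arcs or edges.
\begin{enumerate}[(F1)]
\item A maximum flow with integer capacities at most $C$ can be found with
$m^{1+o(1)}\log(2C)$ operations (\cite{Brand}, building on~\cite{Chen}).
\item A maximum flow with arbitrary capacities can be found with $O(nm)$
operations~\cite{KRT,Orlin13}.
\item A maximum $b$-matching in a bipartite graph can be found with
$n^{\omega+o(1)}$ operations~\cite[Corollary~1.2]{DOSV}.
\item Given a $b$-matching in any graph, $O(m)$ operations suffice to find a
larger one or to conclude that it is maximum. This is one search for a
regular augmenting path in a skew-symmetric network~\cite{GK96,GK04}.
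\end{enumerate}
For integer data the flows may be taken integral, by standard flow rounding.
We first solve a fractional version of the problem and then restore
integrality.

\subsection{Parametric flows}

A \emph{network} is a simple digraph on a node set $N$, together with vectors
$a,d\in\Z^N$ such that $a(N)=d(N)=0$. Its \emph{supply vector} at $t\in\R$ is
$p_t=a-td$. A set $S\subseteq N$ is \emph{closed} if no arc leaves it, and
$t$ is \emph{feasible} if $p_t(S)\le0$ for all closed $S$. The feasible
values form a closed interval. The network is \emph{solvable} if this
interval has a least element $t^*$. Throughout, $\|\cdot\|$ is the
$\ell_1$-norm.

\begin{theorem}\label{thm:param}
For a solvable network with at most $n$ nodes, at most $m$ arcs, where
$n\le m\le n^2$, and $\|d\|\le n^{O(1)}$, one can compute $t^*$ with
$O(\min\{nm,\,n^{\omega+o(1)}\})$ operations.
\end{theorem}

Fix an integer $K\ge\max\{4n^2,\|d\|\}$ and write $p^*=p_{t^*}$. By the
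minimality of $t^*$ there is a closed set $S^*$ with $p^*(S^*)=0$ and
$d(S^*)\ge1$. We fix one for the analysis. Then
\begin{equation}\label{eq:star}
p_t-p^*=(t^*-t)\,d\qquad\text{and}\qquad p_t(S^*)=(t^*-t)\,d(S^*).
\end{equation}
To \emph{merge} nodes is to identify them, add up their entries of $a$ and of
$d$, and discard loops and duplicate arcs. A merge is \emph{safe} if it
identifies no node of $S^*$ with a node outside $S^*$. A safe merge keeps
$S^*$ and creates no new closed sets, so it preserves $t^*$. It does not
increase $\|d\|$.

A \emph{flow} $x$ assigns nonnegative values to the pairs $(u,v)$ of distinct
nodes such that $v$ is reachable from $u$. Let $\partial x(v)$ be outflow
minus inflow at $v$. For closed $S$, the number $-\partial x(S)\ge0$ is the
total flow entering $S$. A flow is \emph{best} for $p\in\R^N$ if it minimizes
$\|p-\partial x\|$.

A best flow is found by one maximum flow computation. Leave the arcs
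uncapacitated, and join a source to the nodes with $p(v)>0$ and the nodes
with $p(v)<0$ to a sink, with capacities $|p(v)|$. Let $x$ be a maximum flow
and let $S\subseteq N$ be the set reachable from the source in the residual
graph. Then $S$ is closed, $\partial x(S)=0$, and $p-\partial x$ is
nonnegative on $S$ and nonpositive elsewhere. It follows that $S$ maximizes
$p(S)$ among closed sets, and that every flow $y$ satisfies
\[
\|p-\partial y\|\ge p(S)-p(N\setminus S)=\|p-\partial x\|.
\]
In particular, $t$ is feasible if and only if $p_t=\partial x$ for some flow
$x$. If $p$ vanishes outside a set $T$, path decomposition shows that the
computation needs only the \emph{reachability graph} of $T$, whose arcs are
the pairs in $T$ joined by a directed path. After clearing denominators, it
is then a bipartite $b$-matching problem between the positive and the
negative nodes of $T$.

\begin{lemma}\label{lem:merge}
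Let $\|p-p^*\|\le\varepsilon$ and let $x$ be best for $p$. Then
$\|p-\partial x\|\le\varepsilon$, and the flow entering $S^*$ is at most
$2\varepsilon$. Merging the ends of all pairs with flow greater than
$2\varepsilon$ is safe, and afterwards $\|p^*\|\le K\varepsilon$.
\end{lemma}

\begin{proof}
The first claim holds because $p^*=\partial y$ for some flow $y$. Thus
$\|p^*-\partial x\|\le2\varepsilon$, and the flow entering $S^*$ is
$(p^*-\partial x)(S^*)\le2\varepsilon$. No pair leaves $S^*$, so the merges
are safe. Afterwards only pairs with flow at most $2\varepsilon$ contribute
to $\partial x$, whence
$\|p^*\|\le2\varepsilon+4n(n-1)\varepsilon\le K\varepsilon$. \qed
\end{proof}

Call $(\tau,\Delta)$ an \emph{estimate} for a network if
$|t^*-\tau|\le\Delta$ and $\|p^*\|\le\Delta$. An estimate can be improved by
flow computations with small integers.

\begin{lemma}\label{lem:refine}
Given an estimate $(\tau,\Delta)$ with $\Delta>0$, one can make safe merges
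and find an estimate $(\tau',\Delta/2)$ for the resulting network with
$m^{1+o(1)}\log^2K$ operations.
\end{lemma}

\begin{proof}
Put $\varepsilon=\Delta/(8K^2)$. For $t\in[\tau-\Delta,\tau+\Delta]$, obtain
$\tilde p_t$ by rounding the entries of $p_t$ down to multiples of
$\varepsilon/K$. Then $\|\tilde p_t-p_t\|\le\varepsilon$. Since
$\|p_t\|\le3K\Delta$, the entries of $\tilde p_t$ are integers of absolute
value $O(K^4)$ in units of $\varepsilon/K$. So (F1) gives a best flow for
$\tilde p_t$ and a closed set $S$ maximizing $\tilde p_t(S)$.

If $\tilde p_t(S)>\varepsilon$, then $(t^*-t)d(S)=p_t(S)-p^*(S)>0$, and the
sign of $d(S)$ tells on which side of $t$ the value $t^*$ lies. Otherwise
$p_t(S^*)\le2\varepsilon$, and \eqref{eq:star} gives $t^*\le t+2\varepsilon$.
In each case we certify $t^*\ge t$ or $t^*\le t+2\varepsilon$. Bisection can
therefore maintain an interval $[l,u]$ with $l\le t^*\le u+2\varepsilon$.
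After $O(\log K)$ tests we have $u-l\le\varepsilon$, and $\tau'=l$ satisfies
$|t^*-\tau'|\le3\varepsilon$. Now $\|\tilde p_{\tau'}-p^*\|\le4K\varepsilon$,
and after the merges of Lemma~\ref{lem:merge} we have
$\|p^*\|\le4K^2\varepsilon=\Delta/2$. \qed
\end{proof}

Repeated halving alone is only weakly polynomial. The next lemma jumps
directly to a scale at which many nodes are about to be merged.

\begin{lemma}\label{lem:start}
Let $q$ be an integer with $1\le q\le|N|/3$. One can make safe merges and
find an estimate $(\tau,\Delta)$ for the resulting network such that, before
these merges, at least $q$ nodes satisfy $|p^*(v)|\ge\Delta/K^6$. This
requires
\begin{enumerate}[a)]
\item the reachability graph of one set $T$ with $|T|<3q$,
\item one best flow for a vector that vanishes outside $T$,
\item the least feasible value of at most one solvable network with at most
$3q+1$ nodes and the same $\|d\|$, and
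\item $(m+q^2)^{1+o(1)}\log^2K$ further operations.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: at least $2q$ nodes have $d(v)\ne0$.} Call $a(v)/d(v)$ the
\emph{root} of such a node, and let $\tau$ be the $q$-th smallest root. At
least $q$ roots are at most $\tau$, and at least $q$ are at least $\tau$. Let
$T$ consist of the $q$ nodes of $N$ with the largest values $|p_\tau(v)|$,
and let $\eta$ be the least of these values. Put
\[
\rho=|t^*-\tau|\qquad\text{and}\qquad\xi=\eta+\rho .
\]

At least $q$ nodes have $|p^*(v)|\ge\xi/K^2$. Indeed, if $\eta\ge2K\rho$,
each $v\in T$ has $|p^*(v)|\ge\eta-K\rho\ge\xi/4$. If $\eta<2K\rho$, take $q$
nodes for which $\tau$ lies weakly between the root and $t^*$. Each has
$|p^*(v)|\ge|d(v)|\rho\ge\xi/(2K+1)$.

We do not know $\xi$, but we can approximate it. Let $p$ agree with $p_\tau$
on $T$ and vanish elsewhere, so that $\|p-p^*\|\le n\eta+K\rho\le K\xi$.
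Compute a best flow $x$ for $p$ on the reachability graph of $T$, and put
$\sigma=\|p_\tau-\partial x\|$. Let $\theta\ge0$ be least such that some
closed set $S\subseteq N$ with $d(S)>0$ is entered by no pair with flow
greater than $\theta$. It is $0$ or one of the at most $q^2$ values of $x$,
and we find it by binary search. To test a candidate, temporarily merge the
ends of the pairs with larger flow and maximize $d$ over closed sets
by~(F1).

Lemma~\ref{lem:merge} gives $\sigma\le2n\eta+K\rho\le K\xi$. Since $S^*$ is a
candidate for $S$, it also gives $\theta\le2K\xi$. Conversely, if
$t^*\ge\tau$, then
\[
\rho\le p_\tau(S^*)\le(p_\tau-\partial x)(S^*)\le\sigma .
\]
If $t^*<\tau$, the set $S$ from the definition of $\theta$ satisfies
$p_\tau(S)=p^*(S)-\rho\,d(S)\le-\rho$, and so
\[
\rho\le-p_\tau(S)\le\sigma-\partial x(S)\le\sigma+n^2\theta .
\]
Hence the known number $\hat\xi=\eta+\sigma+n^2\theta$ satisfies
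$\xi\le\hat\xi\le(1+K+2Kn^2)\xi\le K^2\xi$. Apply Lemma~\ref{lem:merge} to
$p$ and $x$ with $\varepsilon=K\hat\xi$. Afterwards $(\tau,\Delta)$ is an
estimate for $\Delta=K^2\hat\xi$, and $\xi/K^2\ge\Delta/K^6$, as required.

\smallskip
\emph{Case 2: fewer than $2q$ nodes have $d(v)\neq0$.} Among the nodes with
$d(v)=0$, choose $q$ with the largest values $|a(v)|$, and let $\eta$ be the
least of these values. Let $T$ consist of the chosen nodes and all nodes with
$d(v)\ne0$. Let $\tilde a$ agree with $a$ on $T$ and vanish elsewhere, so
that $\|\tilde a-a\|\le n\eta$.

Form an auxiliary network from the reachability graph of $T$ by adding nodes
$r,r'$ and arcs $(r',v)$ and $(v,r)$ for all $v\in T$. Keep $a$ and $d$ on
$T$, and set
\[
a(r)=-n\eta,\qquad a(r')=n\eta-a(T),\qquad d(r)=d(r')=0 .
\]
Apart from the empty set and the whole node set, its closed sets are the sets
$(S\cap T)\cup\{r\}$ with $S$ closed in the given network. So $t$ is feasible
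for it exactly when $(\tilde a-td)(S)\le n\eta$ for all closed $S$. This
holds for $t^*$. Any such $t$ has $p_t(S^*)\le2n\eta$, and hence
$t\ge t^*-2n\eta$ by~\eqref{eq:star}. Thus the auxiliary network is solvable,
and its least feasible value $\tau$ satisfies $|t^*-\tau|\le2n\eta$.

The vector $p=\tilde a-\tau d$ vanishes outside $T$, and
$\|p-p^*\|\le(1+2K)n\eta\le K^2\eta$. After the merges of
Lemma~\ref{lem:merge}, the pair $(\tau,K^3\eta)$ is an estimate. Before these
merges, the $q$ chosen nodes have $|p^*(v)|=|a(v)|\ge\eta$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:param}]
A \emph{round} begins with Lemma~\ref{lem:start}. If $\Delta=0$, then
$t^*=\tau$ and we stop. Otherwise we apply Lemma~\ref{lem:refine} $O(\log K)$
times, after which $\|p^*\|<\Delta/K^6$. Each of the $q$ nodes from
Lemma~\ref{lem:start} must by then have been merged with another node. So a
round reduces the number of nodes by at least $q/2$.

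We first give a recursive algorithm, in which $K$ stays fixed. On $k<20$
nodes, compute $t^*=\max\{a(S)/d(S): S\text{ closed},\ d(S)>0\}$ by
enumeration. On $k\ge20$ nodes, perform one round with
$q=\lfloor k/20\rfloor$, and recurse both for the auxiliary network and for
the merged network. Compute reachability by fast matrix multiplication and
the best flow in~b) by~(F3). The cost satisfies
\[
F(k)\le F(3q+1)+F(k-\lceil q/2\rceil)+k^{\omega+o(1)}\log^3K .
\]
Since $\omega\ge2$ and $(3/20)^2+(39/40)^2<1$, this gives
$F(k)\le k^{\omega+o(1)}\log^3K$. With $K=n^{O(1)}$ we get the bound
$n^{\omega+o(1)}$.

For the bound $O(nm)$, assume $n\ge20$ and fix $q=\lceil n^{1/3}\rceil$.
Perform rounds as long as at least $3q$ nodes remain. Use the recursive
algorithm for the auxiliary networks and for the final network. In each
round, a) costs $O(qm)$ by graph search, while b) and c) cost
$q^{\omega+o(1)}\log^3K=O(n)$. Everything else costs
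$m^{1+o(1)}\log^3K=O(qm)$. There are $O(n/q)$ rounds, so the total is
$O(nm)$.

It remains to bound the length of the numbers. Only the integer vectors $a,d$
and the digraph pass from one round to the next, and merging does not
increase $\|a\|$. Passing to an auxiliary network multiplies $\|a\|$ by
$O(n)$ at most, and such passages are nested to depth $O(\log n)$. Roots and
least feasible values have denominators at most $K$, and the $O(\log K)$
refinements of a round add only $O(\log^2K)$ bits. \qed
\end{proof}

\subsection{From fractional to integral solutions}

We return to $G$ and $w$. The \emph{double network} has nodes $v',v''$ for
each $v\in V$, arcs $(u',v'')$ and $(v',u'')$ for each $uv\in E$, and
supplies
\[
p_t(v')=t-w(v),\qquad p_t(v'')=w(v)-t .
\]
From now on, feasibility refers to this network. A perfect $b_\beta$-matching
gives a flow with $\partial x=p_\beta$, so every attainable level is
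feasible. Since $\{v''\}$ is closed, every feasible value is at least
$\max_vw(v)$. The following rounding is standard; see~\cite{Anstee}.

\begin{lemma}\label{lem:round}
If the integer $\beta$ is feasible, then $\df(\beta)\le n/3$, and a maximum
$b_\beta$-matching can be found with $O(nm)$ operations. If in addition $G$
is bipartite, then $\df(\beta)=0$.
\end{lemma}

\begin{proof}
Find an integral flow $f$ with $\partial f=p_\beta$ by (F2), and put
$x_{uv}=(f(u',v'')+f(v',u''))/2$. Then $\deg_x=b_\beta$, so the edges with
non-integral value form a subgraph with even degrees. In each nontrivial
component of this subgraph, round alternately down and up along an Euler
tour, starting with down. This creates deficiency $1$ if the tour is odd and
$0$ if it is even. There are at most $n/3$ tours, and in a bipartite graph
all are even. Finish with $O(n)$ applications of~(F4). \qed
\end{proof}

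Starting afresh at each level of a binary search would cost an extra
logarithmic factor. To avoid this, we make the convexity of $\df$
constructive, using the Euler orientation from Petersen's $2$-factor theorem.

\begin{lemma}\label{lem:inter}
Let $\max_vw(v)\le\alpha<\beta<\gamma$, where $\alpha,\beta,\gamma$ are
integers of the same parity. From a $b_\alpha$-matching $x$ and a
$b_\gamma$-matching $x'$, both of deficiency at most $h$, one can compute a
$b_\beta$-matching of deficiency at most $h+2$ with $m^{1+o(1)}$ operations.
\end{lemma}

\begin{proof}
Add a vertex $z$ adjacent to all of $V$. Extend $x$ and $x'$ to the new edges
so that their degrees on $V$ are exactly $b_\alpha$ and $b_\gamma$. The
degrees at $z$ are then the deficiencies. The vector $y=x'-x$ has the even
degree $\gamma-\alpha$ at each $v\in V$, and hence has even degree at $z$
too. So the edges with odd $y_e$ have an orientation in which indegree equals
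outdegree everywhere. Orient the other edges arbitrarily.

For an edge oriented from $u$ to $v$, put $Y_{uv}=\lceil y_{uv}/2\rceil$ and
$Y_{vu}=\lfloor y_{uv}/2\rfloor$. All other entries of the matrix $Y$ are
zero. Row $v$ and column $v$ both sum to $\deg_y(v)/2$. Let
$\mu=(\beta-\alpha)/(\gamma-\alpha)$. By the integrality of flows, $\mu Y$
can be rounded to an integer matrix $Z$ so that every entry, row sum and
column sum goes to its floor or its ceiling. After subtracting the integer
parts of the entries, this is a flow problem with $O(m)$ arcs and capacities
$O(n)$, so (F1) applies.

Put $x''_{uv}=x_{uv}+Z_{uv}+Z_{vu}$. Each $Z_{uv}$ lies between $0$ and
$Y_{uv}$, and $Y_{uv},Y_{vu}$ do not have opposite signs. So $x''_{uv}$ lies
between $x_{uv}$ and $x'_{uv}$ and is nonnegative. For $v\in V$, the row and
column sums of $\mu Y$ equal the integer $(\beta-\alpha)/2$, so
$\deg_{x''}(v)=b_\beta(v)$. Finally,
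$\deg_{x''}(z)\le(1-\mu)\deg_x(z)+\mu\deg_{x'}(z)+2\le h+2$. The restriction
of $x''$ to $E$ is as required. \qed
\end{proof}

\begin{lemma}\label{lem:scan}
Let $\beta_1<\dots<\beta_k$ be feasible integers of the same parity. Maximum
$b_{\beta_i}$-matchings for all $i$ can be computed with
$O(nm)+k\,m^{1+o(1)}$ operations.
\end{lemma}

\begin{proof}
Solve $\beta_1$ and $\beta_k$ by Lemma~\ref{lem:round} and work inwards. Let
$\beta_i$ and $\beta_j$ be the current ends, with $j>i+1$. We always advance
an end of larger deficiency. Say $\df(\beta_i)\ge\df(\beta_j)$; the other
case is symmetric. Lemma~\ref{lem:inter} gives a $b_{\beta_{i+1}}$-matching
of deficiency at most $\df(\beta_i)+2$. We make it maximum with at most
\[
\tfrac12\bigl(\df(\beta_i)-\df(\beta_{i+1})\bigr)+2
\]
applications of (F4). These bounds telescope at each of the two ends, so they
sum to at most $n/3+2k$. \qed
\end{proof}

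\begin{proof}[of Theorem~\ref{thm:alg}]
It suffices to give an algorithm for equatable $w$. On an arbitrary input we
run it within its bounds on operations and number lengths, and answer ``no''
unless it returns an equating multiset.

For equatable $w$ the double network is solvable. Compute $t^*$ by
Theorem~\ref{thm:param} and put $R=\lceil t^*\rceil+n+1$. Next, add two nodes
with supplies $R-t$ and $t-R$ and an arc from the first to the second. This
imposes the constraint $t\le R$. Substituting $-t$ for $t$ and using
Theorem~\ref{thm:param} again, we obtain the largest feasible value
$t^{**}\le R$.

We claim that $\beta(w)\in[t^*,t^{**}]$. Let $l$ be the least integer that is
at least $t^*$ and has the parity of $\beta(w)$. Then $l\le\beta(w)$, so $l$
is feasible and $\df(l)\le n/3$. The integer sequence
$\df(l),\df(l+2),\dots,\df(\beta(w))$ is convex and nonnegative, and only its
last term is zero. Hence it is strictly decreasing, and
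$\beta(w)\le l+2n/3\le R$. This proves the claim.

For each parity, we now find the least minimizer of $\df$ among the $O(n)$
integers of that parity in $[t^*,t^{**}]$, if there are any. Apply
Lemma~\ref{lem:scan} to a grid consisting of the first, the last and every
$\lceil\sqrt n\rceil$-th of them. Take the first grid point at which $\df$ is
smallest. By convexity, the least minimizer lies in one of the at most two
grid intervals adjacent to this point. Apply Lemma~\ref{lem:scan} again to
the $O(\sqrt n)$ candidates in these intervals. The cost is
$O(nm)+\sqrt n\,m^{1+o(1)}=O(nm)$. The least level found with deficiency zero
is $\beta(w)$, and its perfect $b$-matching is a smallest equating multiset.
\qed
\end{proof}

\begin{remark}
Any improvement of Theorem~\ref{thm:alg} would carry over to perfect
$b$-matching. Given $G$ and $b$, let $B=\max_vb(v)$, put $w(v)=B-b(v)$, and
add an isolated vertex of weight $B$. Only the level $B$ can be attainable,
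and it is attainable exactly when $G$ has a perfect $b$-matching. This
reduction preserves bipartiteness.
\end{remark}

\section{Bipartite graphs}

In a bipartite graph, rounding loses nothing and no augmentations are needed.
The second bound of Theorem~\ref{thm:param} therefore carries over, and it is
smaller than $nm$ by a polynomial factor for dense graphs.

\begin{theorem}\label{thm:bip}
For a bipartite graph $G$ and any $w:V\to\N_0$, one can decide with
$n^{\omega+o(1)}$ operations whether $w$ is equatable and, if so, compute a
smallest equating multiset of edges.
\end{theorem}

\begin{proof}
As before, we may assume that $w$ is equatable. By Lemma~\ref{lem:round}, the
attainable levels are exactly the feasible integers, so
$\beta(w)=\lceil t^*\rceil$. Compute $t^*$ by Theorem~\ref{thm:param} and a
perfect $b_{\beta(w)}$-matching by~(F3). \qed
\end{proof}

\end{document}
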